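\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\begin{document}

\title{The Full Unitarity Triangle from $B\to\pi K$ Decays with Arbitrary Isoscalar Penguins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the apex of the unitarity triangle from $B\to\pi K$ decays with no assumption about the isoscalar amplitudes, which include the up-quark and charming penguins. Through one quintic equation, the eight rates fix the angle subtended at the apex by two calculable points. We show that they can give no more. The indirect CP asymmetry in $B^0\to\pi^0K_S$ supplies a second angle, and $\rho$ and $\eta$ follow from an explicit formula. All discrete ambiguities are enumerated, and factorizable SU(3) breaking is included to all orders. The one topological amplitude still neglected can be retained if $B_s\to K\bar K$ data are added.
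\end{abstract}

\maketitle

In the standard model (SM), CP violation in $B$ decays is governed by the apex of the unitarity triangle, $\omega\equiv\rho+i\eta=-V_{ud}V_{ub}^*/V_{cd}V_{cb}^*$. Tree-level decays and meson mixing have located this point well. Locating it again with penguin-dominated $b\to s$ decays tests the SM, but only if the penguin amplitudes are under control.

Nir and Quinn proposed removing the gluonic penguin from $B\to\pi K$ by an isospin analysis \cite{NQ}. Electroweak penguins (EWP's) spoil their construction \cite{DH}, but flavor SU(3) relates EWP's to tree amplitudes \cite{NR,GPY}. Using these relations, Imbeault, Lemerle, Pag\'e and London (ILPL) found that the $B\to\pi K$ rates determine both $\rho$ and $\eta$ \cite{ILPL}. They neglected annihilation and exchange, assumed that the penguin has no weak phase, and solved the equations numerically, always finding 8 or 16 solutions. In a footnote they stated that the rates would still suffice without the assumption on the penguin.

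Later $B\to\pi K$ analyses have generally brought in other information. The up-quark penguin was included in a fit for $\gamma$, with $|V_{tb}V_{ts}/V_{ub}V_{us}|$ supplied from outside \cite{BL}. The analytic solution of Ref.~\cite{KOY} takes $\gamma$ as input and drops this penguin. The constructions of Refs.~\cite{BF,FJPZ} allow for it, but use $B^+\to\pi^+\pi^0$ and give one constraint. The $I=3/2$ amplitude of $B\to K^*\pi$ gives a line in the $(\rho,\eta)$ plane \cite{CPS,GPSZ}. The whole triangle can be obtained from global SU(3) fits \cite{CKMfitter,Malcles}, which apply SU(3) to the penguins as well.

Here we show that the nine $B\to\pi K$ observables determine $\rho$ and $\eta$, up to discrete ambiguities, for {\it arbitrary} isoscalar amplitudes, and we give the solution explicitly. No input on $\beta$, $\gamma$ or $|V_{ub}|$ is used. The rates alone leave a continuous ambiguity, contrary to the footnote just mentioned. The ILPL method is a special case, and their count of solutions is proved. We also show how to keep factorizable SU(3) breaking and, with $B_s$ data, every annihilation amplitude.

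With $A^{ij}\equiv A(B\to\pi^iK^j)$, the most general amplitudes allowed by isospin are
\begin{align}
a_0&\equiv A^{+0}=p~,\nonumber\\
a_1&\equiv-\sqrt2A^{0+}=p+X+Y~,\nonumber\\
a_2&\equiv-A^{-+}=p+X~,\nonumber\\
a_3&\equiv\sqrt2A^{00}=p-Y~.
\label{amps}
\end{align}
An isoscalar operator contributes equally to all four $a_i$, and so enters only $p$. A bar denotes the CP-conjugate process, and $\Delta f\equiv f-\bar f$. We treat $p$ and $\bar p$ as unrelated complex numbers; ILPL set $\bar p=p$. The observables are the rates $R_i=|a_i|^2$ and $\bar R_i=|\bar a_i|^2$, and the indirect asymmetry
\begin{equation}
S_{\pi^0K_S}=-\frac{2\sqrt{R_3\bar R_3}}{R_3+\bar R_3}\sin\chi~,\quad
\chi\equiv\arg\frac{\bar a_3}{a_3}-2\beta~.
\end{equation}

The amplitudes $X$ and $Y$ come only from the $\Delta I=1$ hamiltonian. As usual, we first drop the EWP operators $O_{7,8}$, whose coefficients are small. Up to isoscalars, $O_9=\frac32O_2$ and $O_{10}=\frac32O_1$, where $O_{1,2}$ are the tree operators \cite{NR,GPY}. Let $\lambda_q=V_{qb}^*V_{qs}$ and $\epsilon=\lambda^2/(1-\lambda^2)$, with $\lambda$ the Cabibbo parameter. To relative order $\lambda^4$, $\lambda_u=\epsilon\omega\lambda_c$ and $\lambda_t=-(1+\epsilon\omega)\lambda_c$. The coefficient of $O_\pm=(O_1\pm O_2)/2$ in the $\Delta I=1$ hamiltonian is $(c_1\pm c_2)(\lambda_u-k_\pm\lambda_t)$, which is therefore proportional to
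\begin{gather}
w_\pm\equiv\omega-\rho_\pm~,\qquad
\rho_\pm=-\frac{k_\pm}{\epsilon(1+k_\pm)}~,\nonumber\\
k_\pm=\frac32\,\frac{c_{10}\pm c_9}{c_1\pm c_2}~.
\end{gather}
The Wilson coefficients used in Ref.~\cite{ILPL} and $\lambda=0.225$ give $\rho_+\simeq0.25$ and $\rho_-\simeq-0.24$.

In terms of SU(3) diagrams \cite{GHLR}, a tree operator contributes $T-A$ to $X$ and $C+A$ to $Y$. Here $T$, $C$, $A$ and $E$ are the color-favored, color-suppressed, annihilation and exchange diagrams. Swapping the two antiquarks created by the operator swaps $T\leftrightarrow C$ and $A\leftrightarrow E$. Thus $O_\pm$ has $C=\pm T$ and $E=\pm A$, and
\begin{align}
W_+&\equiv X+Y=M_+w_+~,\nonumber\\
W_-&\equiv X-Y=M_-w_--M_Aw_+~.
\label{W}
\end{align}
The hadronic constants are $M_+\propto T+C$, $M_-\propto T-C-A+E$ and $M_A\propto A+E$. The barred amplitudes follow from $\omega\to\omega^*$. Equations (\ref{W}) are the two EWP--tree relations of Ref.~\cite{GPY} in a diagonal basis \cite{note}. For now we set $M_A=0$, which is our only dynamical assumption. Each $W_\pm$ then has a single weak phase:
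\begin{equation}
\bar W_\pm/W_\pm=w_\pm^*/w_\pm~.
\label{single}
\end{equation}

We first find the shapes of the two isospin quadrilaterals. Their squared diagonals are $u=|W_+|^2$ and $v=|Y|^2$. Equation (\ref{amps}) gives
\begin{align}
2\re(a_1^*W_+)&=u+R_1-R_0~,\nonumber\\
2\re(a_1^*Y)&=v+R_1-R_2~,\nonumber\\
2\re(W_+^*Y)&=R_1+R_3-R_0-R_2\equiv g~.
\label{gram}
\end{align}
The quantity $\Delta g$ is the combination appearing in Gronau's sum rule \cite{sumrule}. The vectors $a_1$, $W_+$ and $Y$ lie in a plane, so their Gram determinant vanishes. This is the classical Cayley--Menger relation:
\begin{align}
\Phi\equiv{}&u(v+R_1-R_2)^2+v(u+R_1-R_0)^2\nonumber\\
&-g(u+R_1-R_0)(v+R_1-R_2)\nonumber\\
&+R_1g^2-4R_1uv=0~.
\label{Phi}
\end{align}

Now put $t\equiv v-g/2=(|W_-|^2-|W_+|^2)/4$. By Eq.~(\ref{single}), $u$ and $t$ are the same for $B$ and $\bar B$. In these variables $\Phi=ut^2+f_1t+f_0$, where
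\begin{align}
f_1={}&u^2-2(R_0+R_2)u+h~,\nonumber\\
f_0={}&\tfrac12gu^2+\left[\tfrac14g^2-\tfrac12gs+(R_1-R_2)(R_0-R_3)\right]u\nonumber\\
&+g\left(\tfrac12h+R_1R_3-R_0R_2\right),
\end{align}
with $s=\sum_iR_i$ and $h=(R_1-R_0)(R_2-R_3)$. The difference $\Phi-\bar\Phi$ is linear in $t$, so $t=-\Delta f_0/\Delta f_1$. Substituting back gives
\begin{equation}
F(u)\equiv u(\Delta f_0)^2-f_1\,\Delta f_1\,\Delta f_0+f_0(\Delta f_1)^2=0~.
\label{F}
\end{equation}
Since $\Delta f_1$ is linear in $u$ and $\Delta f_0$ is quadratic, this is a quintic. Its leading coefficient is $\frac14\Delta g\,[\Delta g+4\Delta(R_0+R_2)]$.

The triangle inequalities confine $u$ to the interval $J$ on which $\Lambda(u,R_0,R_1)$, $\Lambda(u,R_2,R_3)$ and their barred versions are all nonpositive, where $\Lambda(x,y,z)=x^2-2x(y+z)+(y-z)^2$. From here on we take the data to be generic: $\Delta g\neq0$, the roots of $F$ are simple, and none is at an end of $J$. We also set aside special data for which a solution has $W_-=0$ or $\eta=0$.

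Every root in $J$ gives a pair of quadrilaterals. At such a root $\Delta f_1\ne0$, for otherwise $\Delta f_0$ would vanish too and the root would be double. So $t$ is defined, and $\Phi=\bar\Phi=0$. Each Gram matrix has zero determinant and a positive leading $2\times2$ minor, $-\Lambda(u,R_0,R_1)/4$ or its barred version. It is therefore realized by three vectors in the plane, uniquely up to rotation and reflection. Allowing for the two reflections, each root gives four pairs of shapes.

To count the roots, note that
\begin{equation}
f_1^2-4uf_0=\Lambda(u,R_0,R_1)\,\Lambda(u,R_2,R_3)~,
\end{equation}
as one checks by expanding both sides. Hence
\begin{align}
4uF={}&(2u\Delta f_0-f_1\Delta f_1)^2\nonumber\\
&-\Lambda(u,R_0,R_1)\Lambda(u,R_2,R_3)(\Delta f_1)^2~.
\end{align}
The same identity holds with barred $f_1$ and $R_i$, because Eq.~(\ref{F}) is unchanged by $f_i\to\bar f_i$. At each end of $J$ one of the four $\Lambda$'s vanishes, and $u>0$ there since $\Delta g\ne0$. So $F$ is positive at both ends, and has an even number of roots in $J$. There are thus {\it at most four}.

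We now turn the shapes into weak phases. Let $\theta=\arg(w_+/w_-)$ and $\theta'=\arg[(\omega-1)/w_+]$. These are the angles subtended at the apex by the segments $[\rho_-,\rho_+]$ and $[\rho_+,1]$ of the $\rho$ axis. Using Eq.~(\ref{single}) and $e^{-2i\beta}=(\omega-1)/(\omega^*-1)$, we have, modulo $2\pi$,
\begin{align}
2\theta&=\arg\frac{W_+}{W_-}-\arg\frac{\bar W_+}{\bar W_-}~,\label{theta}\\
2\theta'&=\chi-\arg\frac{W_+}{a_3}+\arg\frac{\bar W_+}{\bar a_3}~.\label{thetap}
\end{align}
Each ratio is internal to one quadrilateral, and so is known from its shape.

Finding a point from two such angles is the surveyor's resection problem. Set $\ell=\rho_+-\rho_-$, $\ell'=1-\rho_+$ and $1/w_+=\xi_1-i\xi_2$. Then $w_-/w_+=1+\ell/w_+$ and $(\omega-1)/w_+=1-\ell'/w_+$ imply
\begin{equation}
\cot\theta=\frac{1+\ell\xi_1}{\ell\xi_2}~,\qquad
\cot\theta'=\frac{1-\ell'\xi_1}{\ell'\xi_2}~.
\end{equation}
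These equations are linear in $\xi_{1,2}$, and give our main result:
\begin{equation}
\rho+i\eta=\rho_++\frac{\ell\ell'\,(\cot\theta+\cot\theta')}
{\ell\cot\theta-\ell'\cot\theta'-i(\ell+\ell')}~.
\label{apex}
\end{equation}

Conversely, every apex found in this way reproduces the data. Rotate the $\bar B$ quadrilateral until Eq.~(\ref{single}) holds for $W_+$. Equation (\ref{theta}) then makes it hold for $W_-$, and Eq.~(\ref{thetap}) gives the measured $\chi$. Nothing is required of $p$ or $\bar p$. Thus, {\it for arbitrary isoscalar amplitudes, the apexes compatible with the nine observables are exactly those given by Eq.~(\ref{apex})}. There is one for each root in $J$, each of the four pairs of shapes, and each of the two values of $\chi$, so at most 32 in all.

The indirect asymmetry cannot be omitted. The rates give $\theta$, and hence the circle
\begin{equation}
(\rho-\rho_+)(\rho-\rho_-)+\eta^2=\ell\,\eta\cot\theta~.
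\label{circle}
\end{equation}
Take any other point $\omega'$ on it with $\eta'\neq0$, and replace $M_\pm$ by $M_\pm w_\pm/w'_\pm$. This leaves $W_\pm$ unchanged. It multiplies $\bar W_\pm$ by $\exp[2i\arg(w_\pm/w'_\pm)]$, which is the same phase for both signs. If $\bar p$ is given this phase too, no rate changes.

The same replacement can be made in all $b\to s$ modes at once, and it preserves every homogeneous linear relation among the matrix elements of $O_+$, or among those of $O_-$. So, given only such relations and free isoscalar amplitudes, no set of $b\to s$ measurements that is insensitive to mixing can fix the apex. A $b\to d$ rate can do so. The ratio $|W_+/A(B^+\to\pi^+\pi^0)|$ gives $|w_+/\omega|$ \cite{NR}, and this second circle meets Eq.~(\ref{circle}) in at most two points.

In the ILPL limit, $\bar p=p$ orients the quadrilaterals. Equation (\ref{single}) then gives one line through $\rho_+$ and one through $\rho_-$, which cross at the apex. Each root yields four solutions, and complex conjugation of all amplitudes pairs those with opposite $\eta$. Generic data that admit a solution have two or four roots. They therefore have exactly 8 or 16 solutions, half with $\eta<0$, as observed in Ref.~\cite{ILPL}.

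We illustrate the general method with numbers that can be checked by hand. Take $\rho_\pm=\pm\frac14$ and
\begin{gather}
\omega=(1+3i)/8~,\quad p=10~,\quad\bar p=10-i~,\nonumber\\
M_+=-8~,\quad M_-=-\tfrac83(2+i)~.
\end{gather}
The resulting data are
\begin{gather}
R_i=(100,130,109,81)~,\quad\bar R_i=(101,125,82,68)~,\nonumber\\
\chi=\arg(59-104i)~.
\label{data}
\end{gather}
From the rates,
\begin{align}
f_1&=u^2-418u+840~,& f_0&=(u-10)^2~,\nonumber\\
\bar f_1&=u^2-366u+336~,&\bar f_0&=(u-10)(5u-386)~,\nonumber
\end{align}
so that $F=-16(u-10)G$, with
\begin{align}
G={}&12u^4-6753u^3+580478u^2\nonumber\\
&-6043388u+10107720~.
\end{align}
Here $J\simeq[2.074,299.3]$. Since $G(3)<0<G(10)$ and $G(100)<0$, $F$ has three roots between 3 and 100, and hence four in $J$. The bound is therefore attained. The roots are $u=10$ and $u\simeq2.08$, $9.69$, $91.0$. Table~\ref{tab} lists the candidates with $\eta>0$ that come from $u=10$. The first is the input apex.

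\begin{table}[tb]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\cot\theta$&$\cot\theta'$&$\rho$&$\eta$&$\arg(\bar p/p)$\\ \hline
$1/2$&$8/9$&$0.125$&$0.375$&$-6^\circ$\\
$1/2$&$47/16$&$-0.218$&$0.300$&$-84^\circ$\\
$-1/2$&$9/8$&$0.157$&$0.106$&$-114^\circ$\\
$2$&$-19/25$&$0.431$&$0.144$&$-83^\circ$
\end{tabular}
\end{ruledtabular}
\caption{Candidates with $\eta>0$ obtained from the root $u=10$ for the data of Eq.~(\ref{data}).}
\label{tab}
\end{table}

Each candidate also predicts $\bar p/p$. In the SM its phase should be small, which rules out the last three rows of the table. Any remaining candidates can be compared with independent determinations of the apex, as in Ref.~\cite{ILPL}. Note that isoscalar new physics, such as a new $b\to sg$ penguin with its own weak phase, does not bias Eq.~(\ref{apex}). It appears only in $p$ and $\bar p$, and is measured along with the triangle.

We turn to the theoretical errors, beginning with those that can be absorbed into the solution. Factorizable SU(3) breaking multiplies $X$ and $Y$ by different real factors. The combinations with a single weak phase become $W_\pm=X+\mu_\pm Y$, with the same $\rho_\pm$ and
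\begin{equation}
\mu_\pm=\pm\frac{f_KF_0^{B\pi}(m_K^2)\,(m_B^2-m_\pi^2)}{f_\pi F_0^{BK}(m_\pi^2)\,(m_B^2-m_K^2)}~.
\end{equation}
More generally, suppose that $(X,Y)^T=(\omega-K)\,m$, with $m$ a free complex vector and $K$ a known real matrix with distinct real eigenvalues. Then the eigenvalues of $K$ are $\rho_\pm$, and its left eigenvectors are $(1,\mu_\pm)$. This covers any estimate of $O_{7,8}$ as real combinations of the tree amplitudes.

Keep the definitions $u=|X+Y|^2$ and $v=|Y|^2$. The polynomial $\Delta|X+\mu Y|^2$ vanishes at $\mu=\mu_\pm$, so it equals $(\mu-\mu_+)(\mu-\mu_-)\Delta v$. Its value and slope at $\mu=1$ are $\Delta u$ and $\Delta g$. Hence
\begin{equation}
\Delta v=\frac{\Delta g}{2-\mu_+-\mu_-}~,\quad
\Delta u=(1-\mu_+)(1-\mu_-)\Delta v
\end{equation}
are known. The curves $\Phi(u,v)=0$ and $\bar\Phi(u-\Delta u,v-\Delta v)=0$ have the same cubic part, $uv(u+v)$, so their difference is at most quadratic. By B\'ezout's theorem they have at most six isolated intersections. At each of these, Eqs.~(\ref{theta})--(\ref{apex}) apply with the new $W_\pm$. No expansion in the breaking has been made.

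Next, the assumption $M_A=0$ can be removed by adding $B_s\to K\bar K$ decays. Write
\begin{equation}
A(K^0\bar K^0)=p_s~,\qquad-A(K^+K^-)=p_s+Z~.
\end{equation}
The amplitude $Z$ is pure $\Delta I=1$, and its tree part is $T+E$ \cite{GPY}. The argument leading to Eq.~(\ref{W}) now gives
\begin{gather}
X+Y=M_+w_+~,\qquad Z-X=M_Aw_+~,\nonumber\\
Z-Y=M_-w_-~.
\label{Bs}
\end{gather}
Other $B_s$ strategies that allow for rescattering were given in Refs.~\cite{GP,AD,GPSZ}. Here we use no $b\to d$ decay and apply SU(3) to no isoscalar amplitude: $p$, $\bar p$, $p_s$ and $\bar p_s$ are all independent. We take the small $B_s$ mixing phase as known. Apart from an overall phase there are 15 real parameters, including $\rho$ and $\eta$. The four $B_s$ rates and two indirect asymmetries bring the number of observables to 15. Counting does not show that these are independent, so we prove that their Jacobian is not identically zero.

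The moduli of $p,\bar p,p_s,\bar p_s$ are measured directly. Fix them at a common value $L$, and call the phases $\phi,\bar\phi,\phi_s,\bar\phi_s$. In place of the indirect asymmetries use the phases whose sines they measure. As $L\to\infty$, rescaled linear combinations of the other 11 observables converge, with their derivatives, to
\begin{gather}
\re(e^{-i\phi}W_+),\quad\re(e^{-i\phi}Y),\quad g,\quad\re(e^{-i\phi_s}Z),
\nonumber
\end{gather}
their four barred versions, and
\begin{gather}
\bar\phi-\phi-2\beta,\quad\bar\phi_s-\phi_s,\quad
\im(e^{-i\bar\phi_s}\bar Z-e^{-i\phi_s}Z)~.\nonumber
\end{gather}

Choose the point where all four phases vanish, $M_A=0$, $w_+=i\eta\ne0$, and $M_\pm$ are real and nonzero with $M_+\ne\pm M_-$. There $Z=X$, barred amplitudes are complex conjugates, and both $\im X$ and $\tau\equiv\im Y/\im W_+$ are nonzero. Consider a variation that leaves the 11 limits fixed. Use the overall phase to set $\delta\bar\phi=-\delta\phi=\delta\beta$, and let $\sigma=\delta\phi_s=\delta\bar\phi_s$. Then, for some real $\nu$, $\bar\nu$ and $\zeta$,
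\begin{align}
\delta W_+&=i\nu-iW_+\delta\beta~,&\delta\bar W_+&=i\bar\nu+i\bar W_+\delta\beta~,\nonumber\\
\delta Y&=-i\tau\nu-iY\delta\beta~,&\delta\bar Y&=-i\tau\bar\nu+i\bar Y\delta\beta~,\nonumber\\
\delta Z&=i\zeta+i\sigma Z~,&\delta\bar Z&=i\zeta+i\sigma\bar Z~.
\end{align}

The first of Eqs.~(\ref{Bs}) requires $\bar\nu=-\nu$ and $\delta\arg w_+=-\delta\beta$. The second requires $\delta(Z-X)+\delta(\bar Z-\bar X)=0$, that is, $\delta\beta\im X=i(\zeta+\sigma\re X)$. So $\delta\beta=0$ and $\zeta=-\sigma\re X$. Both $\beta$ and $\arg w_+$ are then stationary, and so $\delta\omega=0$. The third now gives
\begin{equation}
w_-\delta M_-=-w_-^*\delta M_-=-\sigma\im X+i\tau\nu~.
\end{equation}
Since $\re w_-=\ell\ne0$, we get $\delta M_-=\sigma=\nu=0$, and the whole variation vanishes.

The Jacobian is thus nonzero for large $L$ and, being analytic, nonzero almost everywhere. The equations are algebraic, so for almost all parameter values they have finitely many solutions. {\it With $B_s\to K\bar K$ included, the apex is determined up to a discrete ambiguity with no topology neglected.} This is a result in principle. It needs a time-dependent measurement of $B_s\to K_SK_S$, and SU(3) breaking in $Z$ may be larger than $M_A$.

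The errors that remain come from nonfactorizable SU(3) breaking, $O_{7,8}$, isospin breaking and, without $B_s$ data, $M_A$. SM amplitudes are linear in $\omega$. Any such correction that respects Eq.~(\ref{amps}) therefore amounts to a complex shift $\rho_\pm\to\rho_\pm+\delta_\pm$. For example, $M_A$ gives $\delta_-=-\ell M_A/(M_--M_A)$. Real shifts leave $\theta$ and $\theta'$ correctly measured, and their effect follows from Eq.~(\ref{apex}). In the example above it is
\begin{equation}
\delta\omega=(1.25+0.5i)\,\delta_+-(0.05+0.6i)\,\delta_-~.
\end{equation}

Imaginary shifts produce $D_\pm\equiv\Delta|W_\pm|^2=-4\eta|M_\pm|^2\im\delta_\pm$. For $\mu_\pm=\pm1$ this means $\Delta u=D_+$ and $\Delta v=\Delta g/2+(D_--D_+)/4$. Let $v'$ and $\bar v'$ be the slopes $dv/du$ of the curves $\Phi=0$ and $\bar\Phi=0$. To first order, the true $u$ differs from the root of $F$ by
\begin{equation}
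\delta u=\frac{D_--(1+4\bar v')D_+}{4(v'-\bar v')}~.
\label{du}
\end{equation}
In the example $v'=0$ and $\bar v'=-42/403$, so $\im\delta_-$ alone gives $\delta u/u\simeq-13\im\delta_-$. The denominator of Eq.~(\ref{du}) vanishes when the direct CP asymmetries do. An error of 5--10\% in the amplitudes thus need not mean a similar error in the apex, either here or in Ref.~\cite{ILPL}, and we quote no universal figure. Experimental errors are amplified in the same way. Since $g$ is quadratic in the small amplitudes, very precise rates will be needed, and we have made no fit to present data.

To summarize, the $B\to\pi K$ system determines the whole unitarity triangle whatever the isoscalar penguins may be. The rates give one angle at the apex through the quintic (\ref{F}), the asymmetry in $\pi^0K_S$ gives another, and Eq.~(\ref{apex}) gives $\rho$ and $\eta$. Factorizable SU(3) breaking can be included exactly. The only neglected topological amplitude is $A+E$, and it too can be determined once $B_s\to K\bar K$ decays are fully measured.

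\end{document}
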